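\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\hh}{\mathrm h}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\tu}{\tilde u}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Hofer--Zehnder conjecture by counting modulo $p$]
{The Hofer--Zehnder conjecture by counting Floer cylinders modulo $p$}
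\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shelukhin's theorem on the Hofer--Zehnder conjecture, in the
non-degenerate form given by \c{C}ineli, Ginzburg and G\"urel, using only
classical Floer theory. Equivariant Floer cohomology and the pair-of-pants
product are replaced by one observation: the low-energy Floer cylinders of
a prime iterate are permuted freely by the time shift, and so their count
is divisible by the prime. The argument works over every field and along
every sequence of iterates. Separately, we give a short proof of the same
authors' theorem on shortest equivariant arrows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The purpose of this note is to give an elementary proof of the
non-degenerate higher-dimensional Franks theorem, \cite[Thm.\ 1.1]{CGG}.

By Franks' theorem, \cite{Fr}, a Hamiltonian diffeomorphism of $S^2$ with
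a third fixed point has infinitely many periodic points. Hofer and Zehnder
conjectured in \cite[p.\ 263]{HZ} that on any closed symplectic manifold
an excess of fixed points over the Arnold bound has the same effect.
Shelukhin, \cite{Sh}, proved a homological version of this for monotone
manifolds with semi-simple quantum cohomology. His proof plays an
\emph{a priori} upper bound on the bars of the Floer barcode against the
growth of the bars under iteration. \c{C}ineli, Ginzburg and G\"urel,
\cite{CGG}, took the upper bound as a hypothesis and simplified the proof
of growth in the non-degenerate case by following the shortest bar. For
later developments, see \cite{Al,AL,BX,BSWX}.

In all Floer-theoretic proofs known to us, including the more direct
variant outlined in \cite[Sect.\ 5.2]{CGG}, the growth comes from the
equivariant pair-of-pants product of Seidel, \cite{Se}, or Shelukhin and
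Zhao, \cite{ShZ}, and from the difficult theorem that its local
contributions do not vanish. (For weighted projective spaces, Allais,
\cite{Al}, uses generating functions and Smith theory instead.) We show
that none of this is needed.

Here is the idea. Suppose that all $p$-periodic orbits are iterates of
1-periodic ones, where $p$ is a prime. The time shift $t\mapsto t+1$ then
permutes the Floer cylinders connecting any two of them. A cylinder fixed
by the shift is a $p$-fold cover, so its energy is at least $p\eps$, where
$\eps>0$ is the smallest gap in the action spectrum of period one. Below
that energy the cylinders come in groups of $p$, and thus over $\F_p$
there are no bars shorter than $p\eps$. Since the action is free, ordinary
transversality is enough to make this rigorous.

\subsection{Shelukhin's theorem}
Let $\varphi$ be a Hamiltonian diffeomorphism of a closed, strictly
monotone symplectic manifold $M^{2n}$. We use the terminology of
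\cite{CGG}. Only contractible orbits are considered, and $\PP_k(\varphi)$
is the set of $k$-periodic points on such orbits. The map $\varphi$ is
\emph{$k$-perfect} if $\PP_k(\varphi)=\PP_1(\varphi)$, \emph{perfect} if
this holds for every $k$, and \emph{strongly non-degenerate} if all its
iterates are non-degenerate. A perfect non-degenerate map is a
\emph{pseudo-rotation} over a field $\F$ if its Floer differential over
$\F$ is zero, i.e., if $|\PP_1(\varphi)|=\dim H^*(M;\F)$. We write
$\beta(\varphi;\F)$ for the length of the longest finite bar.

\begin{Theorem}\label{thm:Sh}
Let $\varphi$ be strongly non-degenerate and perfect. There exist
$\delta>0$ and $D$ such that, for every field $\F$ over which $\varphi$ is
not a pseudo-rotation,
\[
\beta\big(\varphi^k;\F\big)\geq \delta k-D
\quad\text{for all large } k.
\]
In particular, if the sequence $\beta\big(\varphi^{2^k};\F_2\big)$ is
bounded, then $\varphi$ is a pseudo-rotation over $\F_2$.
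\end{Theorem}

The last sentence is \cite[Thm.\ 1.1]{CGG}. Its hypothesis holds, for
instance, on $\CP^n$; see \cite[Thm.\ B]{Sh}. Theorem \ref{thm:Sh} is
deduced in Section \ref{sec:implications} from the divisibility statement
explained above, Theorem \ref{thm:main}, which is proved in Section
\ref{sec:proof}. We do not treat degenerate fixed points, which are
allowed in \cite{Sh} and discussed in \cite[Sect.\ 5.2]{CGG}.

Two other results of \cite{CGG} involve period doubling only: Theorem 3.1
there, which is a statement about Seidel's equivariant complex, and
Corollary 1.2. We reprove both in Section \ref{sec:doubling}. That section
does use Seidel's product, but it dispenses with the singular
decompositions, the specialization of the equivariant parameter and the
perturbation argument of \cite{CGG}. Nothing else in the paper depends
on it.

Several ideas below are borrowed. The focus on short arrows is from
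\cite{CGG}, and the use of large primes is from \cite{Sh}. Discarding
cylinders on which loop rotation acts non-trivially goes back to the
computation of Floer homology for autonomous Hamiltonians,
\cite{Fl,HS,FHS}. Our transversality argument adapts that of \cite{FHS};
see \cite{KS} for a similar adaptation to involutions. The filtration by
augmented action, and its use to compare nearby iterates, is due to
Ginzburg and G\"urel, \cite{GG}; see also \cite{Gu}.

\section{Preliminaries}

\subsection{Conventions and notation}
We assume that $[\omega]=\lambda c_1(TM)\neq0$ on $\pi_2(M)$ with
$\lambda>0$, and denote the minimal Chern number by $N$. Fix a 1-periodic
Hamiltonian $H$ generating $\varphi$, with $i_{X_H}\omega=-dH$. A capped
$k$-periodic orbit $\bx=(x,A)$ has action
\[
\CA(\bx)=-\int_A\omega+\int_0^kH_t(x(t))\,dt,
\]
Conley--Zehnder index $\mu(\bx)$ and mean index $\hat\mu(\bx)$. Recapping
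changes these by $\lambda Nj$, $2Nj$ and $2Nj$, respectively, where
$j\in\Z$. In particular, a capping of $x$ is determined by its action or
by its index. The action and the mean index are homogeneous under
iteration, and $|\mu-\hat\mu|\leq n$; see \cite{SZ}.

Let $\varphi^k$ be non-degenerate and let $J=J_t$ be a $k$-periodic
compatible almost complex structure. A \emph{trajectory} is a
finite-energy solution $u\colon\R\times\R/k\Z\to M$ of
\begin{equation}\label{eq:Floer}
\partial_su+J_t(u)\big(\partial_tu-X_{H_t}(u)\big)=0
\end{equation}
with contractible loops $u(s,\cdot)$. It goes \emph{from $\bx$ to $\by$}
if it tends to $x$ as $s\to+\infty$ and to $y$ as $s\to-\infty$,
compatibly with the cappings. Its energy is then $\CA(\by)-\CA(\bx)$, and
its linearized operator $D_u$ has index $\mu(\by)-\mu(\bx)$. It is
\emph{regular} if $D_u$ is onto.

For a dense set of $J$, which we call \emph{regular}, the Floer complex
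$\big(\CF(\varphi^k),d\big)$ is defined over $\Z$; see
\cite{Fl,FH,HS,Sa}. It is generated by the capped $k$-periodic orbits, and
hence has exactly $|\PP_k(\varphi)|$ generators in any $2N$ consecutive
degrees. For $\mu(\by)=\mu(\bx)+1$, the coefficient
$\langle d\bx,\by\rangle$ is the signed number of trajectories from $\bx$
to $\by$, up to translation in $s$. The complex over a field $\F$ is
obtained by tensoring with $\F$. The action of a chain is the least action
of a generator occurring in it.

\subsection{Standard facts}
Apart from Gromov--Floer compactness and the usual Fredholm theory, we use
three facts.

\begin{itemize}
\item[(F1)] (\cite{Fl,HS}.) The cohomology of $\CF(\varphi^k)\otimes\F$
  has total dimension $\dim H^*(M;\F)$ in any $2N$ consecutive degrees.
  Thus $d\neq0$ over $\F$ if and only if
  $|\PP_k(\varphi)|\neq\dim H^*(M;\F)$.

\item[(F2)] (Continuation; see, e.g., \cite{Us,UZ}.) There is a constant
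  $E\geq0$, depending only on $H$, with the following property. If
  $\varphi^k$ and $\varphi^{k+1}$ are non-degenerate then, over any field
  and for any regular almost complex structures, there are chain maps in
  both directions between $\CF(\varphi^k)$ and $\CF(\varphi^{k+1})$, and
  homotopies from the two compositions to the identity, none of which
  lowers the action by more than $E$. (The constant is independent of $k$
  because, up to reparametrization of time, the two Hamiltonians differ
  by one copy of $H$.)

\item[(F3)] (Unique continuation; \cite[Sect.\ 3 and 4]{FHS}.) Two
  solutions of \eqref{eq:Floer} that agree on a non-empty open set are
  equal. If the energy of $u$ is positive, the zeros of $\partial_su$ are
  isolated.
\end{itemize}

\section{Floer graphs of prime iterates}

\subsection{Main result}
As in \cite{CGG}, we draw an \emph{arrow} from $\bx$ to $\by$ when
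$\langle d\bx,\by\rangle\neq0$ and call $\CA(\by)-\CA(\bx)>0$ its
\emph{length}. We also record the integer $\langle d\bx,\by\rangle$, the
\emph{weight} of the arrow. The arrows whose weight is non-zero in $\F$
form the Floer graph over $\F$. Let $\beta_{\min}(\varphi^k;\F)$ be the
least length of an arrow in this graph, or $\infty$ if there are none. The
length of a finite bar has the form $\CA(d\xi)-\CA(\xi)$ for some chain
$\xi$, and finite bars exist whenever $d\neq0$; see \cite{UZ}. Hence
\begin{equation}\label{eq:beta}
\beta\big(\varphi^k;\F\big)\geq\beta_{\min}\big(\varphi^k;\F\big)
\quad\text{if $d\neq0$ over $\F$.}
\end{equation}
This is all we need to know about barcodes.

When $\varphi$ is non-degenerate, the actions of its capped 1-periodic
orbits form finitely many cosets of $\lambda N\Z$. Let $\eps>0$ be the
least positive difference between two such actions.

\begin{Theorem}\label{thm:main}
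Let $p$ be an odd prime such that $\varphi$ is $p$-perfect and $\varphi^p$
is non-degenerate. Then, for some regular almost complex structure, every
arrow of $\varphi^p$ shorter than $p\eps$ has weight divisible by $p$.
\end{Theorem}

\subsection{Implications and the proof of Theorem \ref{thm:Sh}}
\label{sec:implications}
Theorem \ref{thm:main} concerns the $p$th iterate and the field $\F_p$. We
pass to other iterates and fields by showing that the short part of the
differential is essentially the same for all large iterates. It is then
divisible by every large prime, and so it is zero.

\begin{proof}[Proof of Theorem \ref{thm:Sh}]
The \emph{augmented action} $a(x)=\CA(\bx)-\frac\lambda2\hat\mu(\bx)$ of a
1-periodic orbit does not depend on the capping. Let $\delta>0$ be such
that distinct values of $a$ differ by at least $\delta$, and set
$D=\lambda(n+1)$. Since $\varphi$ is perfect, every generator $\bz$ of
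$\CF(\varphi^k)$ is a capping of an iterate $x^k$, and we put
$a(\bz)=a(x)$. By homogeneity and $|\mu-\hat\mu|\leq n$,
\[
\big|\CA(\bz)-\tfrac\lambda2\mu(\bz)-k\,a(\bz)\big|\leq\lambda n/2 .
\]
Therefore, for generators $\bx$ of $\CF(\varphi^k)$ and $\by$ of
$\CF(\varphi^l)$ whose indices differ by at most one,
\begin{equation}\label{eq:aug}
\big|\big(\CA(\by)-\CA(\bx)\big)-\big(l\,a(\by)-k\,a(\bx)\big)\big|\leq D.
\end{equation}

Suppose that $\by$ occurs in the image of $\bx$ under the differential or
under one of the chain maps or homotopies in (F2). Then $|k-l|\leq1$, and
\eqref{eq:aug} gives
\[
k\big(a(\by)-a(\bx)\big)\geq-(E+D+\max|a|).
\]
Fix $k_0>(E+D+\max|a|)/\delta$. For $k\geq k_0$ the inequality forces
$a(\by)\geq a(\bx)$, so all these maps respect the filtration by $a$. Let
$d_0$ be the part of $d$ that preserves $a$. Passing to associated graded
complexes, we see that over any field the complexes
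$\big(\CF(\varphi^k),d_0\big)$, for all $k\geq k_0$ and all regular almost
complex structures, are homotopy equivalent.

Each of these complexes has $|\PP_1(\varphi)|$ generators in any $2N$
consecutive degrees. Thus $d_0=0$ over $\F_p$ if and only if its
cohomology has dimension $|\PP_1(\varphi)|$ in every such range of
degrees. Consequently, if $d_0$ vanishes modulo $p$ for one of the
complexes, it does so for all of them.

By \eqref{eq:aug}, the arrows of $d_0$ have length at most $D$. Let $p$ be
any odd prime with $p\geq k_0$ and $p\eps>D$. By Theorem \ref{thm:main},
$d_0$ vanishes modulo $p$ when $k=p$, and hence for all $k\geq k_0$. As
$p$ can be arbitrarily large, $d_0=0$ over $\Z$ for all $k\geq k_0$.

It follows that every arrow of $\varphi^k$, $k\geq k_0$, raises $a$ by at
least $\delta$, and so has length at least $\delta k-D$ by \eqref{eq:aug}.
If $\varphi$ is not a pseudo-rotation over $\F$, then
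$|\PP_k(\varphi)|=|\PP_1(\varphi)|\neq\dim H^*(M;\F)$, and $d\neq0$ over
$\F$ by (F1). Now \eqref{eq:beta} gives
$\beta(\varphi^k;\F)\geq\delta k-D$.
\end{proof}

\begin{Remark}
If $\beta(\,\cdot\,;\F_p)$ is bounded uniformly in $p$, as on $\CP^n$,
then Theorem \ref{thm:main} alone yields periodic orbits. Indeed, let
$\varphi$ be non-degenerate with $|\PP_1(\varphi)|>\dim H^*(M;\Q)$, and
suppose that it is $p$-perfect for a large prime $p$. Then $\varphi^p$ is
non-degenerate and $\dim H^*(M;\F_p)=\dim H^*(M;\Q)$. Hence
$\beta(\varphi^p;\F_p)\geq p\eps$, contrary to the bound. So $\varphi$ has
a new $p$-periodic point for every large prime $p$, as in
\cite[Thm.\ A]{Sh}.
\end{Remark}

\section{Proof of Theorem \ref{thm:main} and further remarks}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Consider \eqref{eq:Floer} on the cylinder $Z=\R\times\R/p\Z$ with a
\emph{1-periodic} almost complex structure $J$. Call a trajectory
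\emph{short} if its energy lies in $(0,p\eps)$. We show that the time
shift acts freely on short trajectories, that they are regular for a
generic such $J$, and that they compute the required weights.

\medskip\noindent\emph{Step 1: The action is free.}
Since $H$ and $J$ are 1-periodic, the group $\R\times\Z/p\Z$ acts on short
trajectories by $u(s,t)\mapsto u(s+c,t+j)$. Suppose that $(c,j)$ fixes
$u$. Then $u(s+pc,t)=u(s,t)$, and $c=0$ because the energy is finite and
positive. If $j\neq0$, then $u$ is 1-periodic in $t$, as $p$ is prime. So
$u$ is the $p$-fold cover of a trajectory of period one with positive
energy. That energy is a difference of actions and is thus at least
$\eps$. This is impossible for a short $u$. Hence the action is free.

\medskip\noindent\emph{Step 2: For some 1-periodic $J$, all short
trajectories are regular.}
Let $u$ be a short trajectory with limits $x$ and $y$. These are
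1-periodic, since $\varphi$ is $p$-perfect. Define
\[
\tu\colon Z\to\R/\Z\times M,\qquad \tu(s,t)=\big(t\bmod1,\,u(s,t)\big).
\]
Call $z\in Z$ \emph{good} if $\partial_su(z)\neq0$, the point $\tu(z)$ is
not on the graph of $x$ or $y$, and $z$ is its only preimage under $\tu$.
We claim that good points are dense.

By (F3), $\partial_su$ has countably many zeros. Discard the lines
$\R\times\{t\}$ for which $t$ is congruent modulo 1 to the second
coordinate of a zero. Discard also the preimage of the two graphs. It is
closed, and it has no interior because $\partial_su$ would vanish there.
Any remaining point that is not good lies in one of countably many closed
sets
\[
Q\cap\tu^{-1}\big(\tu(Q')\big),
\]
where $Q$ and $Q'$ are disjoint closed disks with rational centers and
radii, and $\tu$ is an embedding near $Q'$. By Baire's theorem, it
suffices to show that such a set contains no open disk $U$.

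If it did, we would have $\tu=\tu\circ\theta$ on $U$ for a smooth map
$\theta\colon U\to Q'$, necessarily of the form
$\theta(s,t)=(\sigma(s,t),t+j)$ with $j\in\Z/p\Z$. Put
$v=(\partial_su)\circ\theta$, which is nowhere zero. Substituting
$u=u\circ\theta$ into \eqref{eq:Floer} and using the 1-periodicity of $H$
and $J$, we get
\[
(\partial_s\sigma-1)\,v+(\partial_t\sigma)\,Jv=0 .
\]
Hence $\sigma=s+c$ for a constant $c$. By (F3), $u(s,t)=u(s+c,t+j)$ on all
of $Z$. But $(c,j)\neq(0,0)$ since $Q\cap Q'=\emptyset$, contradicting
Step 1. This proves the claim.

Now the standard argument applies; cf.\ \cite[Sect.\ 5]{FHS}. By the
Sard--Smale theorem, applied in Floer's Banach space of smooth
perturbations, it is enough to check that for each short $u$ the operator
\[
(\xi,Y)\mapsto D_u\xi+Y(\tu)\,J\partial_su
\]
is onto, where $Y$ ranges over the 1-periodic infinitesimal variations of
$J$. Its image is closed, because $D_u$ is Fredholm. Suppose that
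$\eta\neq0$ annihilates the image. Then $\eta$ is smooth by elliptic
regularity, so $\eta(z)\neq0$ at some good point $z$. Since
$\partial_su(z)\neq0$, we can choose $Y$ so that
$\langle\eta,Y(\tu)J\partial_su\rangle>0$ at $z$; see
\cite[Lemma 3.2.2]{MS}. Since $z$ is good and $u$ converges to $x$ and $y$
at the ends, the preimages under $\tu$ of small neighborhoods of $\tu(z)$
shrink to $z$. Cutting $Y$ off to such a neighborhood, we obtain
$\int_Z\langle\eta,Y(\tu)J\partial_su\rangle>0$, a contradiction.

\medskip\noindent\emph{Step 3: The count.}
Fix $J$ as in Step 2 and capped $p$-periodic orbits $\bx$ and $\by$ with
\[
\mu(\by)-\mu(\bx)=1,\qquad 0<\CA(\by)-\CA(\bx)<p\eps .
\]
For a $p$-periodic $J'$, let $\CM(J')$ be the space of trajectories from
$\bx$ to $\by$ modulo translation in $s$.

Let $u_i\in\CM(J_i)$, where $J_i\to J$. A subsequence converges to a
broken $J$-trajectory with sphere bubbles, of total index one and total
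energy less than $p\eps$. Each cylinder in the limit either is independent
of $s$ and has index zero, or is short, hence regular, and has index at
least one. By monotonicity, each bubble contributes at least two to the
index. So there is neither bubbling nor breaking, and the limit lies in
$\CM(J)$. It follows that $\CM(J)$ is finite. It also follows, by the
implicit function theorem, that $\CM(J')$ is in sign-preserving bijection
with $\CM(J)$ for all $J'$ near $J$. Up to simultaneous recapping there
are only finitely many pairs $(\bx,\by)$, so one regular $J'$ serves for
all of them. For this $J'$, the coefficient $\langle d\bx,\by\rangle$ is
the signed count of $\CM(J)$.

The shift $\tau\colon t\mapsto t+1$ preserves the limits and the energy of
a trajectory. Hence it acts on $\CM(J)$, and by Step 1 every orbit of this
action has $p$ elements. It remains to see that $\tau$ preserves signs.
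Recall from \cite{FH} how these are assigned. The Cauchy--Riemann
operators on $Z$ with the asymptotic operators of $x$ and $y$ and index
one form a connected family, up to bundle isomorphisms that are standard
at the ends. A coherent orientation picks one of the two orientations of
the determinant line over this family, and the sign of $u$ records whether
$\partial_su$ is positive in $\det D_u=\ker D_u$. As $x$, $y$, $H$ and $J$
are 1-periodic, $\tau$ maps the family to itself, taking $D_u$ to
$D_{\tau u}$ and $\partial_su$ to $\partial_s(\tau u)$. Thus it multiplies
all signs by the same $\kappa=\pm1$. Since $\tau^p=\mathrm{id}$ and $p$ is
odd, $\kappa=1$. Therefore $p$ divides $\langle d\bx,\by\rangle$. \qed

\subsection{Period doubling}\label{sec:doubling}
We turn to the two results of \cite{CGG} in which nothing is assumed about
odd periods. In this section the coefficients are $\F_2$, the map
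$\varphi^2$ is non-degenerate, and $\Gamma(\varphi)$ is the Floer graph
over $\F_2$. We use the following results of Seidel, \cite{Se}; for the
monotone setting, see \cite[Sect.\ 7]{Se} and \cite[Sect.\ 2.2]{CGG}. The
variable $\hh$ has degree one and does not affect the action.

\begin{itemize}
\item[(S1)] The space $\CF(\varphi^2)[\hh]$ carries an $\hh$-linear
  differential $d_{\eq}=d+O(\hh)$ of degree one, which commutes with
  recapping and does not lower the action.
\item[(S2)] There is a linear map
  $\wp\colon\CF(\varphi)\otimes\CF(\varphi)\to\CF(\varphi^2)[\hh]$ such
  that $\CA(\wp(\xi\otimes\eta))\geq\CA(\xi)+\CA(\eta)$ and
  \[
  d_{\eq}\wp(\xi\otimes\eta)=\wp(d\xi\otimes\eta+\xi\otimes d\eta)
  +\hh\,\wp(\xi\otimes\eta+\eta\otimes\xi).
  \]
\item[(S3)] (\cite[Prop.\ 6.7]{Se}.) For every capped 1-periodic orbit
  $\bx$ there is $m(\bx)\geq0$ such that
  $\wp(\bx\otimes\bx)=\hh^{m(\bx)}\bx^2+{}$terms of higher action.
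\end{itemize}

The equivariant Floer graph $\Gamma_{\eq}(\varphi^2)$ has an arrow from
$\bz$ to $\bz'$ when $\hh^j\bz'$ occurs in $d_{\eq}\bz$. The exponent $j$
is determined by the indices, and the length of the arrow is
$\CA(\bz')-\CA(\bz)$.

\begin{Theorem}[{\cite[Thm.\ 3.1]{CGG}}]\label{thm:doubling}
Let $\varphi$ be 2-perfect, with $\varphi^2$ non-degenerate. Then
$\bx\to\by$ is a shortest arrow of $\Gamma(\varphi)$ if and only if
$\bx^2\to\by^2$ is a shortest arrow of $\Gamma_{\eq}(\varphi^2)$.
\end{Theorem}

The proof uses the cochain that \cite{CGG} attaches to an element of a
singular decomposition, but applies it to a single orbit. A related
argument is outlined in \cite[Sect.\ 5.2]{CGG} for the inequality
$b'\geq2b$ below.

\begin{proof}
Let $b>0$ and $b'\geq0$ be the least lengths of arrows in
$\Gamma(\varphi)$ and $\Gamma_{\eq}(\varphi^2)$, with the value $\infty$
for a graph without arrows. Let $d'_{\eq}$ be the part of $d_{\eq}$ given
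by the arrows of length $b'$. By (S2),
\begin{equation}\label{eq:key}
d_{\eq}\big(\hh\,\wp(\bx\otimes\bx)+\wp(\bx\otimes d\bx)\big)
=\wp(d\bx\otimes d\bx).
\end{equation}
We compare the leading terms of the two sides. By (S2) and (S3), the
cochain in parentheses is $\hh^{m(\bx)+1}\bx^2$ plus terms of higher
action. So the left side is
\begin{equation}\label{eq:left}
\hh^{m(\bx)+1}d'_{\eq}\bx^2
+\big(\text{terms of action}>2\CA(\bx)+b'\big),
\end{equation}
while the right side has action at least $2\CA(\bx)+2b$. Since $\varphi$
is 2-perfect, every vertex of $\Gamma_{\eq}(\varphi^2)$ is a recapping of
some $\bx^2$. If $b'<\infty$, we can therefore choose $\bx$ with
$d'_{\eq}\bx^2\neq0$. Hence $b'\geq2b>0$ in all cases. If $b=\infty$,
neither graph has arrows and we are done. Assume $b<\infty$.

As $d$ and $d_{\eq}$ both strictly raise the action, the formula in (S2)
shows that $\wp(\by\otimes\by'+\by'\otimes\by)$ has action greater than
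$\CA(\by)+\CA(\by')$. So the cross terms do not contribute to leading
order, and by (S3) the right side of \eqref{eq:key} is
\begin{equation}\label{eq:right}
\sum_{\by}\hh^{m(\by)}\by^2
+\big(\text{terms of action}>2\CA(\bx)+2b\big),
\end{equation}
where the sum runs over the shortest arrows $\bx\to\by$ of
$\Gamma(\varphi)$ starting at $\bx$. Choosing $\bx$ for which the sum is
non-empty, we get $b'\leq2b$. Thus $b'=2b$, and the leading terms of
\eqref{eq:left} and \eqref{eq:right} agree for every $\bx$. This is the
assertion of the theorem.
\end{proof}

\begin{Corollary}[{\cite[Cor.\ 1.2]{CGG}}]
Let $\varphi$ be strongly non-degenerate, with
$|\PP_1(\varphi)|>\dim H^*(M;\F_2)$ and $\beta\big(\varphi^{2^k};\F_2\big)$
bounded. Then $|\PP_{2^k}(\varphi)|\to\infty$.
\end{Corollary}

\begin{proof}
The finite sets $\PP_{2^k}(\varphi)$ are nested. If their sizes are
bounded, then $\psi=\varphi^{2^k}$ is 2-perfect for all large $k$. By
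(S1), each arrow of $\Gamma(\psi^2)$ is an arrow of
$\Gamma_{\eq}(\psi^2)$, so Theorem \ref{thm:doubling} gives
$\beta_{\min}(\psi^2)\geq2\beta_{\min}(\psi)$. Here
$\beta_{\min}=\min_\xi\big(\CA(d\xi)-\CA(\xi)\big)$ does not depend on the
almost complex structure, since changing the latter changes the complex by
an action-preserving isomorphism. Hence
$\beta_{\min}\big(\varphi^{2^k}\big)\to\infty$. By (F1) and
\eqref{eq:beta}, this contradicts the bound on $\beta$.
\end{proof}

\end{document}
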